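\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theo*}{Theorem}

\title{Expanding maps and Nirenberg's problem\\ in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nirenberg asked whether a continuous expanding self-map must be onto when its range has an interior point. Counterexamples are known in $\ell^1$ and in Hilbert space. We decide the question in every Banach space: the answer is affirmative only in finite dimension. In any other space, every regular open set is the interior of the range of a continuous expanding map. This includes nonseparable spaces and spaces which are isomorphic to none of their proper subspaces, where all differentiable expanding maps are onto. In Hilbert space we also obtain a counterexample which is Fr\'echet differentiable everywhere. The general construction rests on the theorems of Josefson--Nissenzweig and Dvoretzky.
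\end{abstract}

\noindent{\bf MSC-class:} 47H09, 47J07, 46B20, 46T20.

\section{Introduction and main results}

Invariance of domain yields one of the simplest surjectivity criteria of nonlinear analysis. Let $X$ be a real Banach space. A map $T:X\to X$ is {\it expanding} if $\|T(x)-T(y)\|\ge\|x-y\|$ for all $x,y\in X$.

\begin{theo}[Brouwer, Schauder]\label{theo:Schauder}
Let $T=I-C:X\to X$ be expanding, where $C$ is continuous and takes bounded sets to relatively compact sets. Then $T$ is onto. In particular, if $\dim X<\infty$, every continuous expanding map is onto.
\end{theo}

Indeed, the range of a continuous expanding map is closed, since $\{x_n\}$ is a Cauchy sequence whenever $\{T(x_n)\}$ is. Compactness of $C$ makes the range open as well (\cite{Sch}, \cite{De}).

Without compactness the range need not be open, as the shift on $\ell^2$ shows. But the range of the shift has no interior points at all. We say that $X$ has {\it property} (N) if every continuous expanding map $T:X\to X$ whose range has an interior point is onto. In 1974, Nirenberg asked whether Hilbert spaces have this property (\cite{N}). The question is stated for Banach spaces in \cite{MS}.

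\medskip
Affirmative answers are known under additional hypotheses on the map. Chang and Li (\cite{CL}) treated Fr\'echet differentiable maps for which
\begin{equation}\label{eq:CL}
\limsup_{x\to x_0}\|DT(x)-DT(x_0)\|<1\qquad\hbox{for every } x_0\in X .
\end{equation}
Other sufficient conditions were given by Hern\'andez and Nashed (\cite{HN}) and by Xiang (\cite{X}). In the opposite direction, Szczepa\'nski (\cite{Sz}) found a nonsurjective map on Hilbert space which expands in a weaker sense. Two spaces were shown to fail property (N) itself, the first in 1984 and the second, which answered the original question, in 2021.

\begin{theo}[Morel--Steinlein \cite{MS}, Ives--Preiss \cite{IP}]\label{theo:known}
Property {\rm (N)} fails in $\ell^1$ and in Hilbert space.
\end{theo}

A counterexample on a complemented subspace extends to the whole space. This leaves open whether {\it some} infinite dimensional space has property (N), and there are natural candidates. The space of Gowers and Maurey (\cite{GM}) is isomorphic to none of its proper subspaces, so nothing in it can play the role of the shift. On such a space every continuous, G\^ateaux differentiable expanding map is onto, exactly as in finite dimension (Proposition \ref{prop:rigid}).

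We show that the geometry of the space is irrelevant. Moreover, counterexamples may be taken close to the identity, up to scaling, and the interior of the range may be prescribed.

\begin{theo}\label{theo:main}
Let $X$ be an infinite dimensional real Banach space, $\rho:X\to[0,\infty)$ a $1$-Lipschitz function and $A=\rho^{-1}(0)$. Set $c=10^{-6}$. There is a continuous map $F:X\times[0,1]\to X$, $(x,t)\mapsto F_t(x)$, such that, for all $x,y\in X$ and $t,s\in[0,1]$,

\smallskip
\noindent{\rm (1)} $\|F_t(x)-x\|\le\rho(x)$, so that $F_t$ is the identity on $A$;

\smallskip
\noindent{\rm (2)} $\|F_t(x)-F_s(y)\|\ge c\,\max\{\|x-y\|,\ \rho(x)\,|t-s|\}$;

\smallskip
\noindent{\rm (3)} $F_t(X)$ is closed and $\Int F_t(X)=\Int A$.
\end{theo}

By (2), the map $x\mapsto F_0(x/c)$ is expanding, and it has the same range as $F_0$. Recall that an open set $V$ is {\it regular} if $V=\Int\overline V$.

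\begin{cor}\label{cor:main}
A Banach space has property {\rm (N)} if and only if it is finite dimensional. If $\dim X=\infty$, the interiors of the ranges of continuous expanding maps $X\to X$ are exactly the regular open subsets of $X$.
\end{cor}

Let us outline the argument. The Josefson--Nissenzweig and Dvoretzky theorems, stated in the Appendix, provide operators $Q_n:X\to\RR^d$ which are uniformly onto and tend to zero pointwise (Lemma \ref{lemma:Q}). Thus, for each $x$, the vectors $Q_nx$ are negligible beyond a position $\sigma(x)$ which depends continuously on $x$. At that position we add to $x$ a bounded vector, a {\it mark}, which records a finite list of real numbers. If two marked points are close, then their lists agree to any precision fixed in advance, and their positions agree roughly (Proposition \ref{prop:mark}). It is essential that the required closeness depends neither on the precision nor on the length of the list.

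We then mark repeatedly, at geometrically decreasing scales. The $k$-th mark records $t$ and the positions of all previous marks. If two images are close at the $k$-th scale, their earlier marks nearly cancel (Lemma \ref{lemma:read}), and so the original points are close at that scale too. Since $t$ can be read off the image, each point $F_0(x)$ with $x\notin A$ is a limit of points $F_t(x)$ outside the range of $F_0$.

Several of the devices are classical. Modifying a vector beyond a position which depends on the vector is standard in infinite dimensional topology (\cite{BP}, \cite{T}). Superposing maps which separate points at successive scales is the method of Assouad's embedding theorem (\cite{As}). Bates (\cite{Ba}) used the Josefson--Nissenzweig theorem to construct nonlinear maps on arbitrary Banach spaces.

\medskip
Section \ref{sec:diff} deals with differentiable maps. By Proposition \ref{prop:rigid}, Theorem \ref{theo:main} has no differentiable version valid in all spaces. In Hilbert space, however, there is an everywhere Fr\'echet differentiable counterexample (Theorem \ref{theo:diff}), so that hypothesis \eqref{eq:CL} cannot be removed from the theorem of Chang and Li.

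\section{Proof of Theorem \ref{theo:main}}

In this section $X$ is infinite dimensional and $B_X$ is its closed unit ball. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product on $\RR^d$. Lists of numbers $\nu\in\RR^k$ are measured in the maximum norm $|\cdot|_\infty$, and Lipschitz constants of functions of lists refer to this norm.

\subsection{Finite rank operators which tend to zero}

\begin{lemma}\label{lemma:Q}
For each $d\ge1$ there are linear maps $Q_n:X\to\RR^d$, $n\ge1$, with the following properties.
\begin{enumerate}
\item[{\rm (Q1)}] For each $x\in X$, $|Q_nx|\le\|x\|$ and $Q_nx\to0$ as $n\to\infty$.
\item[{\rm (Q2)}] Given $m\ge1$ and $\zeta\in\RR^d$ with $|\zeta|\le1/8$, there is $z\in B_X$ such that $Q_mz=\zeta$ and $Q_nz=0$ for $n<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:basic} in the Appendix, there are functionals $f_j\in X^\ast$ of norm one such that $f_j(x)\to0$ for each $x\in X$ and
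\begin{equation}\label{eq:basic}
\Big\|\sum_{j\le n}t_jf_j\Big\|\le2\,\Big\|\sum_{j\le n'}t_jf_j\Big\|\qquad\hbox{for } n\le n',\ t_j\in\RR .
\end{equation}
In particular, the coefficients of a finite sum $g=\sum t_jf_j$ satisfy $|t_j|\le4\|g\|$.

Let $D=D(d)$ be given by Dvoretzky's theorem and set
\[ E_m=\Span\{f_j: j\le mD\},\qquad G_m=\Span\{f_j: mD<j\le(m+1)D\}. \]
As $\dim G_m=D$, there is a linear map $J_m:\RR^d\to G_m$ with $|\xi|/2\le\|J_m\xi\|\le|\xi|$. Define $Q_m$ by $\langle Q_mx,\xi\rangle=(J_m\xi)(x)$. Then $|Q_mx|\le\|x\|$ and
\[ |Q_mx|\le4\sum_{mD<j\le(m+1)D}|f_j(x)|\to0, \]
because the sum has a fixed number of terms. This proves (Q1).

Let $X_m$ be the common kernel of $f_1,\dots,f_{mD}$. For $n<m$ we have $G_n\subset E_m$, so $Q_n$ vanishes on $X_m$. The functionals which vanish on $X_m$ are those in $E_m$. By the Hahn--Banach theorem, the restriction of $g\in X^\ast$ to $X_m$ therefore has norm $\dist(g,E_m)$. For $g\in G_m$ and $g'\in E_m$, \eqref{eq:basic} gives $\|g'\|\le2\|g+g'\|$, whence $\|g\|\le3\|g+g'\|$. Consequently the convex set $K=Q_m(B_X\cap X_m)$ satisfies
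\[ \sup_{\kappa\in K}\langle\kappa,\xi\rangle=\dist(J_m\xi,E_m)\ge|\xi|/6\qquad\hbox{for all }\xi\in\RR^d . \]
If $\zeta\notin K$, some unit vector $\xi$ satisfies $\sup_{\kappa\in K}\langle\kappa,\xi\rangle\le\langle\zeta,\xi\rangle$, and so $|\zeta|\ge1/6$. This proves (Q2).
\end{proof}

Both properties pass to subsequences of $\{Q_n\}$.

\subsection{One scale: marking a point}

Fix $\epsilon=1/200$. For $n\ge1$ and $u\ge1$, let $w_n(u)=\max\{0,1-|u-n|\}$. These functions form a partition of unity on $[1,\infty)$.

\begin{lemma}\label{lemma:h}
Let $k\ge1$ and $0<\eta<1$. There are an integer $d$, linear maps $Q_n:X\to\RR^d$ satisfying {\rm (Q1)}, a map $\gamma$ from $\RR^k$ to the unit sphere of $\RR^d$, and a Lipschitz map $h:\RR^k\times[1,\infty)\to B_X$ such that
\begin{enumerate}
\item[{\rm (i)}] $\langle\gamma(\nu),\gamma(\mu)\rangle=0$ whenever $\eta\le|\nu-\mu|_\infty\le2$;
\item[{\rm (ii)}] $|Q_nh(\nu,u)-\frac18\,w_n(u)\,\gamma(\nu)|\le\epsilon$ for all $n$, $\nu$ and $u$.
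\end{enumerate}
\end{lemma}

\begin{proof}
Give the torus $\TT=\RR^k/4\ZZ^k$ the metric induced by $|\cdot|_\infty$, and regard functions on $\TT$ as periodic functions on $\RR^k$. If $|\nu-\mu|_\infty\le2$, the distance between $\nu$ and $\mu$ in $\TT$ equals $|\nu-\mu|_\infty$. Cover $\TT$ by open sets $O_1,\dots,O_d$ of diameter less than $\eta$. Let $\gamma(\nu)$ be the normalization of the nonzero vector
\[ \big(\dist(\nu,\TT\setminus O_1),\dots,\dist(\nu,\TT\setminus O_d)\big). \]
Then $\gamma$ is continuous. Points at distance at least $\eta$ lie in no common $O_i$, and (i) follows.

By compactness of $\TT$, there are a Lipschitz partition of unity $\phi_1,\dots,\phi_L$ on $\TT$ and unit vectors $\gamma_1,\dots,\gamma_L\in\RR^d$ such that $|\gamma(\nu)-\gamma_i|\le\epsilon$ whenever $\phi_i(\nu)>0$. Take the maps $Q_n$ from Lemma \ref{lemma:Q}. By (Q2), there are $z_{m,i}\in B_X$ with
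\[ Q_mz_{m,i}=\gamma_i/8,\qquad Q_nz_{m,i}=0\quad\hbox{for } n<m . \]
For each $m$ there are only $L$ such vectors. By (Q1), we may thus pass to a subsequence of indices and relabel, so that also $|Q_nz_{m,i}|\le\epsilon$ for $n>m$.

Set $g_m(\nu)=\sum_i\phi_i(\nu)\,z_{m,i}\in B_X$. Then
\[ |Q_mg_m(\nu)-\gamma(\nu)/8|\le\epsilon,\qquad |Q_ng_m(\nu)|\le\epsilon\quad\hbox{for } n\ne m . \]
Hence the convex combination $h(\nu,u)=\sum_mw_m(u)\,g_m(\nu)$ lies in $B_X$ and satisfies (ii). It is Lipschitz in $\nu$ with constant $\sum_i\Lip\phi_i$, and in $u$ with constant $2$.
\end{proof}

The vector $h(\nu,u)$ is the mark which records the list $\nu$ at position $u$. The constant $1/64$ below is independent of $k$ and $\eta$.

\begin{prop}\label{prop:mark}
Let $k\ge1$ and $0<\eta<1$. There are a Lipschitz map $h:\RR^k\times[1,\infty)\to B_X$ and a continuous function $\sigma:X\to[1,\infty)$ such that
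\[ M(x,\nu)=x+h(\nu,\sigma(x)) \]
has the following property. Let $x,y\in X$, $\nu,\mu\in\RR^k$ and $a,b\in[1/2,1]$. If
\[ |\nu-\mu|_\infty\le2\qquad\hbox{and}\qquad\|a\,M(x,\nu)-b\,M(y,\mu)\|<1/64, \]
then $|\nu-\mu|_\infty<\eta$ and $|\sigma(x)-\sigma(y)|<2$.
\end{prop}

\begin{proof}
Take $Q_n$, $\gamma$ and $h$ from Lemma \ref{lemma:h}. The functions $\tau_n(x)=\sup_{j\ge n}|Q_jx|$ are $1$-Lipschitz and decrease to zero as $n\to\infty$. Let $\chi:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\epsilon/2]$ and to $1$ on $[\epsilon,\infty)$. Define
\[ \sigma(x)=1+\sum_{n\ge1}\chi(\tau_n(x)). \]
Given $x$, choose $m$ with $\tau_m(x)<\epsilon/4$. On the ball of radius $\epsilon/4$ around $x$, the terms with $n\ge m$ vanish. Thus $\sigma$ is finite and continuous. If $|Q_nx|>\epsilon$, the first $n$ terms equal $1$ and $\sigma(x)\ge n+1$. In other words,
\begin{equation}\label{eq:tail}
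|Q_nx|\le\epsilon\qquad\hbox{for } n>\sigma(x)-1 .
\end{equation}

Now let $|\nu-\mu|_\infty\le2$ and suppose that the conclusion fails. By symmetry we may assume $\sigma(x)\le\sigma(y)$. Let $n\ge1$ be an integer with $|n-\sigma(y)|\le1/2$, so that \eqref{eq:tail} applies to both $x$ and $y$. The functional $\ell(z)=\langle Q_nz,\gamma(\mu)\rangle$ has norm at most one. Since $w_n(\sigma(y))\ge1/2$, Lemma \ref{lemma:h}(ii) and \eqref{eq:tail} give
\[ \ell(M(y,\mu))\ge\frac1{16}-2\epsilon,\qquad
\ell(M(x,\nu))\le\frac18\,w_n(\sigma(x))\,\langle\gamma(\nu),\gamma(\mu)\rangle+2\epsilon . \]
If $|\nu-\mu|_\infty\ge\eta$, the inner product vanishes by Lemma \ref{lemma:h}(i). If $\sigma(y)-\sigma(x)\ge2$, then $w_n(\sigma(x))=0$. In either case $\ell(M(x,\nu))\le2\epsilon$, and
\[ \|b\,M(y,\mu)-a\,M(x,\nu)\|\ge\frac12\Big(\frac1{16}-2\epsilon\Big)-2\epsilon=\frac1{32}-3\epsilon>\frac1{64}, \]
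contrary to the hypothesis.
\end{proof}

\subsection{All scales: the maps $F_t$}

Fix $\theta=1/320$, so that $5\theta=1/64$. We choose numbers $\eta_k$ and maps $h_k,\sigma_k,M_k$ for $k\ge1$ by induction. Once $h_1,\dots,h_{k-1}$ are known, take $\eta_k>0$ with
\begin{equation}\label{eq:eta}
\eta_k\Big(1+\sum_{j<k}\Lip h_j\Big)\le\theta^k ,
\end{equation}
and let $h_k,\sigma_k,M_k$ be given by Proposition \ref{prop:mark} for $k$ and $\eta_k$.

Let $U=X\setminus A$, an open set. For $p=(x,t)\in U\times[0,1]$, we define points $F^k(p)\in X$ and lists $\nu_k(p)\in\RR^k$. Start from $F^0(p)=x$ and $\nu_1(p)=t$. For $k\ge1$, set
\[ z_k(p)=\frac{F^{k-1}(p)}{\theta^k\rho(x)},\qquad \nu_{k+1}(p)=\big(\nu_k(p),\ \sigma_k(z_k(p))\big), \]
\begin{equation}\label{eq:Fk}
F^k(p)=F^{k-1}(p)+\theta^k\rho(x)\,h_k(\nu_{k+1}(p))=\theta^k\rho(x)\,M_k(z_k(p),\nu_k(p)).
\end{equation}
All these maps are continuous on $U\times[0,1]$. So is the uniformly convergent series
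\[ \Psi(p)=\sum_{k\ge1}\theta^k\,h_k(\nu_{k+1}(p)),\qquad\|\Psi(p)\|\le2\theta . \]
Finally, define
\[ F(x,t)=x+\rho(x)\,\Psi(x,t)\quad\hbox{for } x\in U,\qquad F(x,t)=x\quad\hbox{for } x\in A . \]
For $x\in U$ and $k\ge0$,
\begin{equation}\label{eq:rest}
\|F(p)-F^k(p)\|\le2\theta^{k+1}\rho(x).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main} (1):} By \eqref{eq:rest} with $k=0$,
\begin{equation}\label{eq:disp}
\|F(x,t)-x\|\le2\theta\rho(x)\qquad\hbox{for all } (x,t)\in X\times[0,1].
\end{equation}
This gives (1). It also gives the continuity of $F$ at the points of $A\times[0,1]$, and hence everywhere. \qed

\subsection{Reading the marks: the lower bound}

Let $p=(x,t)$ and $q=(y,s)$ be points of $X\times[0,1]$, and set
\[ \Delta=\|F(p)-F(q)\|,\qquad r=\max\{\rho(x),\rho(y)\}. \]
From \eqref{eq:disp},
\begin{equation}\label{eq:crude}
\|x-y\|\le\Delta+4\theta r .
\end{equation}

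\begin{lemma}\label{lemma:read}
Let $k\ge1$ and suppose $\Delta<\theta^{k+1}r$. Then $x,y\in U$ and
\[ |\nu_k(p)-\nu_k(q)|_\infty<\eta_k . \]
\end{lemma}

\begin{proof}
The hypothesis forces $r>0$. By \eqref{eq:crude}, $|\rho(x)-\rho(y)|\le\|x-y\|\le r/2$. Hence $a=\rho(x)/r$ and $b=\rho(y)/r$ lie in $[1/2,1]$, and $x,y\in U$.

For $1\le j\le k$, \eqref{eq:rest} gives $\|F^j(p)-F^j(q)\|\le\Delta+4\theta^{j+1}r<5\theta^{j+1}r$. Divide by $\theta^jr$ and use \eqref{eq:Fk}:
\[ \|a\,M_j(z_j(p),\nu_j(p))-b\,M_j(z_j(q),\nu_j(q))\|<5\theta=1/64 . \]
Assume $|\nu_j(p)-\nu_j(q)|_\infty\le2$. Then Proposition \ref{prop:mark} yields
\[ |\nu_j(p)-\nu_j(q)|_\infty<\eta_j,\qquad|\sigma_j(z_j(p))-\sigma_j(z_j(q))|<2, \]
and in particular $|\nu_{j+1}(p)-\nu_{j+1}(q)|_\infty\le2$. The assumption holds for $j=1$, since $|t-s|\le1$. By induction it holds for all $j\le k$, and the case $j=k$ gives the result.
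\end{proof}

\begin{prop}\label{prop:scale}
Suppose that $k=0$, or that $k\ge1$ and $\Delta<\theta^{k+1}r$. Then
\[ (1-2\theta)\,\|x-y\|\le\Delta+5\theta^kr\qquad\hbox{and}\qquad|t-s|\le\theta^k . \]
\end{prop}

\begin{proof}
For $k=0$, use \eqref{eq:crude}. For $k\ge1$, Lemma \ref{lemma:read} applies. The first entries of $\nu_k(p)$ and $\nu_k(q)$ are $t$ and $s$, so $|t-s|<\eta_k\le\theta^k$. For $j<k$, the list $\nu_{j+1}$ is an initial segment of $\nu_k$. Therefore, by \eqref{eq:eta},
\[ \|\Psi(p)-\Psi(q)\|\le\eta_k\sum_{j<k}\theta^j\Lip h_j+2\sum_{j\ge k}\theta^j\le5\theta^k . \]
Now write
\[ x-y=F(p)-F(q)-\rho(x)\big(\Psi(p)-\Psi(q)\big)-\big(\rho(x)-\rho(y)\big)\Psi(q). \]
As $\rho$ is $1$-Lipschitz and $\|\Psi(q)\|\le2\theta$, we get $\|x-y\|\le\Delta+5\theta^kr+2\theta\|x-y\|$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main} (2):} If $r=0$, then $\Delta=\|x-y\|$ and there is nothing to prove. If $r>0$ and $\Delta=0$, Proposition \ref{prop:scale} applies for every $k$, so $x=y$ and $t=s$. Otherwise, let $k\ge0$ be the least integer with $\Delta\ge\theta^{k+2}r$. By minimality, Proposition \ref{prop:scale} applies to $k$. Since $\theta^kr\le\theta^{-2}\Delta$,
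\[ \|x-y\|\le\frac{1+5\theta^{-2}}{1-2\theta}\,\Delta\le10^6\Delta,\qquad \rho(x)\,|t-s|\le\theta^{-2}\Delta\le10^6\Delta . \]
These are the two required bounds. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main} (3):} The range $F_t(X)$ is closed, by (2), continuity and completeness. It equals $A\cup F_t(U)$. Let $x\in U$ and $s\ne t$. By (2), the point $F_s(x)$ is at distance at least $c\,\rho(x)|s-t|>0$ from $F_t(X)$. On the other hand, $F_s(x)\to F_t(x)$ as $s\to t$. Thus no point of $F_t(U)$ is interior to $F_t(X)$. Hence $\Int F_t(X)\subset A\subset F_t(X)$, and (3) follows. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:main}:} The range of a continuous expanding map is closed, and the interior of a closed set is regular. Conversely, let $\dim X=\infty$ and let $V$ be a regular open set. Take $\rho=\dist(\cdot,V)$, or $\rho\equiv1$ if $V$ is empty. Then $A=\overline V$, and $T(x)=F_0(x/c)$ is a continuous expanding map with $\Int T(X)=V$. When $V$ is the open unit ball, $T$ is not onto, although $T(x)=x/c$ near the origin. So property (N) fails. In finite dimension it holds by Theorem \ref{theo:Schauder}. \qed

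\medskip
\noindent{\bf Remarks}

\smallskip
\noindent 1. Taking for $A$ the complement of an open ball, we obtain a nonsurjective continuous expanding map which is a multiple of the identity outside an arbitrarily small ball.

\smallskip
\noindent 2. Near each point of $U\times[0,1]$, the map $F^k(x,t)-x$ takes values in a finite dimensional subspace. This is lost in the limit. By (3) and Schauder's invariance of domain, $F_t-I$ is not compact on any ball contained in $U$.

\section{The role of differentiability}\label{sec:diff}

\subsection{Spaces without differentiable counterexamples}

For differentiable maps the linear structure of the space does matter. The following is a standard application of Ekeland's variational principle (compare \cite{E}). It applies to the space of Gowers and Maurey (\cite{GM}).

\begin{prop}\label{prop:rigid}
Suppose that $X$ is isomorphic to none of its proper closed subspaces. Then every continuous, G\^ateaux differentiable expanding map $T:X\to X$ is onto.
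\end{prop}

\begin{proof}
Let $y\in X$. The function $\varphi(x)=\|T(x)-y\|$ is continuous and nonnegative. By Ekeland's principle, there is $x$ such that $\varphi(x')\ge\varphi(x)-\|x'-x\|/2$ for all $x'$. The bounded operator $DT(x)$ satisfies $\|DT(x)v\|\ge\|v\|$ for all $v$, so it is onto by hypothesis. Solve $DT(x)v=y-T(x)$. Then $\|v\|\le\varphi(x)$ and, as $s\downarrow0$,
\[ (1-s)\,\varphi(x)+o(s)=\varphi(x+sv)\ge(1-s/2)\,\varphi(x). \]
Hence $\varphi(x)=0$.
\end{proof}

\subsection{A differentiable counterexample in Hilbert space}

\begin{theo}\label{theo:diff}
Let $X$ be an infinite dimensional Hilbert space or, more generally, a Banach space with a complemented subspace isomorphic to $\ell^2$. There is an everywhere Fr\'echet differentiable expanding map $T:X\to X$ which is a multiple of the identity on a closed half-space and is not onto. It is of class $C^\infty$ off the boundary of that half-space.
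\end{theo}

Here a single mark is enough, because a shift makes room for it. Let $H$ be the complex space $\ell^2$, with orthonormal basis $e_1,e_2,\dots$ and inner product linear in the first variable. Differentiability refers to the underlying real space. Let $P_n$ be the orthogonal projection onto the closed span of $\{e_j:j\ge n\}$.

Choose a smooth function $\alpha:[0,1]\to[0,\pi/2]$, equal to $0$ near $0$ and to $\pi/2$ near $1$, with $|\alpha'|\le2$. For $u\in[n,n+1]$, $n\ge1$, write $\beta=\alpha(u-n)$. Define a unit vector $v_u$ and a complex linear isometry $S_u$ by
\[ v_u=\cos\beta\ e_n+\sin\beta\ e_{n+1},\qquad
S_ue_j=\begin{cases} e_j, & j<n,\\ \sin\beta\ e_n-\cos\beta\ e_{n+1}, & j=n,\\ -e_{j+1}, & j>n.\end{cases} \]
The definitions match at the integers and are constant near them. Hence $u\mapsto v_u$ and $u\mapsto S_u$ are smooth and $2$-Lipschitz in norm. The range of $S_u$ is orthogonal to $v_u$. For $u\ge n$, the operator $S_u$ is the identity on the kernel of $P_n$, and $P_nv_u=v_u$.

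Let $\chi:\RR\to[0,1]$ now be smooth, equal to $0$ on $(-\infty,1/200]$ and to $1$ on $[1/100,\infty)$, and set $\sigma(x)=1+\sum_n\chi(\|P_nx\|^2)$. As in Proposition \ref{prop:mark}, the sum is locally finite, so $\sigma$ is smooth, and
\begin{equation}\label{eq:tailH}
\|P_nx\|\le1/10\qquad\hbox{for } n=\lfloor\sigma(x)\rfloor .
\end{equation}
Define the smooth map
\[ G:H\to H,\qquad G(x)=S_{\sigma(x)}x+e^{i\sigma(x)}\,v_{\sigma(x)} . \]

\begin{lemma}\label{lemma:G}
For $x,y\in H$ and $a,b>0$,
\begin{enumerate}
\item[{\rm (i)}] $\|G(x)\|\ge1$ and $\|G(x)-x\|\le2$;
\item[{\rm (ii)}] $\|ax-by\|\le17\,\big(\|aG(x)-bG(y)\|+|a-b|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $u=\sigma(x)$ and $n=\lfloor u\rfloor$. By orthogonality, $\|G(x)\|^2=\|x\|^2+1$. By \eqref{eq:tailH}, $\|S_ux-x\|=\|(S_u-I)P_nx\|\le1/5$. This proves (i).

For (ii), we may assume by symmetry that $u'=\sigma(y)\ge u$. Set $\delta=\min\{u'-u,2\}$ and $R=\|aG(x)-bG(y)\|+|a-b|$. The Lipschitz bounds and \eqref{eq:tailH} give
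\[ \|(S_{u'}-S_u)x\|=\|(S_{u'}-S_u)P_nx\|\le\delta/5,\qquad\|e^{iu}v_u-e^{iu'}v_{u'}\|\le3\delta, \]
\[ |\langle S_ux,v_{u'}\rangle|=|\langle S_uP_nx,\ v_{u'}-v_u\rangle|\le\delta/5 . \]
The number $\lambda=\langle v_u,v_{u'}\rangle$ is real, and it vanishes if $u'-u\ge2$. In all cases, therefore, $|\lambda-e^{i(u'-u)}|\ge\sin\delta\ge2\delta/5$. Since
\[ \langle aG(x)-bG(y),v_{u'}\rangle=a\langle S_ux,v_{u'}\rangle+a\,e^{iu}\big(\lambda-e^{i(u'-u)}\big)+(a-b)\,e^{iu'}, \]
we conclude that $a\delta/5\le R$. Finally,
\begin{align*}
S_{u'}(ax-by)={}&aG(x)-bG(y)-(a-b)\,e^{iu'}v_{u'}\\
&+a\,(S_{u'}-S_u)x-a\,\big(e^{iu}v_u-e^{iu'}v_{u'}\big).
\end{align*}
As $S_{u'}$ is an isometry, $\|ax-by\|\le R+a\delta/5+3a\delta\le17R$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{theo:diff}:} Let $\rho(t)=e^{-1/t}$ for $t>0$ and $\rho(t)=0$ for $t\le0$. This function is $1$-Lipschitz. On $H\oplus\RR$, with norm $\|x\|+|t|$, define $\Phi(x,t)=(G_t(x),t)$, where
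\[ G_t(x)=\rho(t)\,G(x/\rho(t))\quad\hbox{for } t>0,\qquad G_t(x)=x\quad\hbox{for } t\le0 . \]
The map $\Phi$ is smooth where $t\ne0$. By Lemma \ref{lemma:G}(i), $\|\Phi(x,t)-(x,t)\|\le2\rho(t)=o(|t|)$ as $t\to0$, uniformly in $x$. Thus $\Phi$ is also Fr\'echet differentiable at each point $(x,0)$, with derivative $I$. By the same item, the points $(0,t)$ with $t>0$ are not in the range of $\Phi$.

For all $x,y\in H$ and $t,s\in\RR$,
\[ \|x-y\|\le17\,\big(\|G_t(x)-G_s(y)\|+|t-s|\big). \]
For $t,s>0$, this is Lemma \ref{lemma:G}(ii) with $a=\rho(t)$ and $b=\rho(s)$, applied to $x/a$ and $y/b$. For $t>0\ge s$, it follows from $\|G_t(x)-x\|\le2\rho(t)\le2|t-s|$. For $t,s\le0$ it is trivial. Hence $18\,\Phi$ is expanding.

By hypothesis, $X$ is isomorphic as a real space to $(H\oplus\RR)\oplus Y$ for some Banach space $Y$. Extend $\Phi$ by the identity on $Y$. By equivalence of norms, a large multiple of this extension is the required map $T$. \qed

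\section{Appendix: two theorems from linear theory}

The proof of Theorem \ref{theo:main} uses the following results.

\begin{theo*}[Josefson \cite{J}, Nissenzweig \cite{Ni}]
If $X$ is an infinite dimensional Banach space, there are functionals $g_n\in X^\ast$ of norm one such that $g_n(x)\to0$ for every $x\in X$.
\end{theo*}

\begin{theo*}[Dvoretzky \cite{Dv}]
For each $d\ge1$ there is an integer $D(d)$ such that, for every real normed space $Z$ of dimension $D(d)$, some linear map $J:\RR^d\to Z$ satisfies $|\xi|/2\le\|J\xi\|\le|\xi|$ for all $\xi\in\RR^d$.
\end{theo*}

We needed the first one in a slightly stronger, well known form. It follows from Mazur's selection argument (\cite{AK}), which we include for completeness.

\begin{lemma}\label{lemma:basic}
The sequence $\{g_n\}$ has a subsequence $\{f_j\}$ which satisfies \eqref{eq:basic}.
\end{lemma}

\begin{proof}
Choose $\delta_j\in(0,1/3)$ with $\prod_j(1-3\delta_j)\ge1/2$, and set $f_1=g_1$. Suppose that $f_1,\dots,f_j$ have been chosen, and let $E$ be their span. The unit sphere of $E$ is compact, so there is a finite set $W\subset B_X$ with $\max_{x\in W}|g(x)|\ge(1-\delta_j)\|g\|$ for all $g\in E$. Let $f_{j+1}$ be a later term of $\{g_n\}$ with $|f_{j+1}|\le\delta_j$ on $W$. Then
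\[ \|g+tf_{j+1}\|\ge(1-3\delta_j)\,\|g\|\qquad\hbox{for } g\in E,\ t\in\RR . \]
For $|t|\ge2\|g\|$ this is the triangle inequality, and for $|t|<2\|g\|$ it follows by evaluating on $W$. Iterating this bound gives \eqref{eq:basic}.
\end{proof}

\end{document}
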